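\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\Mx}{\mathfrak{M}_{\max}}
\newcommand{\Px}{\Psi_{\max}}
\newcommand{\Pn}{\Psi_{\min}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\Ds}{\mathfrak{D}_{\sigma}}

\begin{document}

\title{Reflexive sums of masa-bimodules and Ditkin approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the reflexive masa-bimodules $\cl V$ which, at every
multiplicity, have a reflexive weak* closed sum with every reflexive
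masa-bimodule. They are those for which the identity map of
$\cl V_\perp$ is a stable point-norm limit of Schur multipliers
vanishing near the support of $\cl V$. This class properly contains
the finite intersections of $\fI$-decomposable masa-bimodules treated
by Eleftherakis and Todorov. We obtain a parallel criterion for unions
of operator synthetic sets, prove that all $\fI$-decomposable
masa-bimodules are synthetic, and show that the corresponding property
of algebraic sums singles out the ranges of bimodule projections.
\end{abstract}

\maketitle

\section{Introduction}

Arveson's theory of operator synthesis \cite{a}, in the form given to
it by V.S. Shulman and L. Turowska \cite{st}, studies weak* closed
bimodules over maximal abelian selfadjoint algebras (masas) through
their supports. Among the masa-bimodules with a given support, the
largest is the only \emph{reflexive} one. Here a space $\cl S$ of
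operators is reflexive if it contains every operator $T$ such that
$T\xi\in\overline{\cl S\xi}$ for all vectors $\xi$. Since the support
of a sum is the union of the supports, the study of unions of
synthetic sets leads to the following question, a form of which was
raised by G.K. Eleftherakis and I.G. Todorov in \cite{et}.

\begin{question}\label{q}
For which reflexive masa-bimodules $\cl V$ is
$\overline{\cl U+\cl V}^{w^*}$ reflexive for every reflexive
masa-bimodule $\cl U$?
\end{question}

We call such a bimodule $\cl V$ \emph{summable}. The main result of
\cite{et} states that finite intersections of $\fI$-decomposable
masa-bimodules, and in particular masa-bimodules of finite width, are
summable. The method was applied to tensor products in \cite{et2},
while sums of strongly reflexive masa-bimodules, closed in the weak
operator topology, are considered in \cite{llt}. We are not aware of
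any necessary condition for summability in the literature.

The hypothesis of \cite{et} passes from $\cl V$ to the ampliation
$\cl V\bar\otimes\cl B(L^2(\bb T))$, so it yields summability at every
multiplicity. Our main result, Theorem \ref{th_main}, replaces it by a
condition that is both necessary and sufficient for this conclusion:
\emph{the ampliation of $\cl V$ is summable if and only if there is a
net of Schur multipliers, vanishing near the support of $\cl V$, which
converges to the identity of $\cl V_\perp$ in the stable point-norm
topology}. We call this the Ditkin approximation property. Its
sufficiency follows the classical argument for Ditkin sets. Necessity
is the main point, and depends on a structure theorem proved in Section
\ref{s_sl}: every weak* closed masa-bimodule invariant under complex
conjugation is a slice of a reflexive one.

The property holds whenever the bounded bimodule maps with range in
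$\cl V$ separate the points of $\cl V$. These maps need not be
idempotent, weak* continuous or uniformly bounded. It follows that any
$\omega$-closed countable union of the supports allowed in \cite{et}
supports a summable bimodule (Corollary \ref{c_ds}), and we show that
this class is strictly larger than that of \cite{et}.

Section \ref{s_syn} concerns operator synthesis. The union of an
operator Ditkin set and an operator synthetic set is operator synthetic
\cite{st}. We prove the converse for ampliations: no other sets
preserve synthesis under unions (Theorem \ref{th_un}). We also show
that the supports of $\fI$-decomposable masa-bimodules are operator
synthetic, which was left open in \cite{et}. This last result, and only
this, uses the recent theorem of C. Beke, M.K. Goh, H. Hatami,
S. Jaffe and D. Naylor \cite{bghjn} on idempotent Schur multipliers.

In Section \ref{s_conv} we ask which converses hold without ampliation.
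For algebraic sums the answer is complete: $\cl U+\cl V$ is reflexive
for all reflexive $\cl U$ precisely when $\cl V$ is the range of a
bounded bimodule projection. For weak* closed sums we construct a
summable bimodule whose ampliation is not summable. Thus the ampliation
cannot be removed from Theorem \ref{th_main}; we do not obtain a
criterion for summability at multiplicity one alone.

\section{The general framework}\label{s_gf}

We refer to \cite{a}, \cite{eks} and \cite{st} for the facts recalled
here. Let $X$ and $Y$ be standard measure spaces; passing to equivalent
measures, we take them to be probability spaces. Put
$\cl B=\cl B(L^2(X),L^2(Y))$. Masa-bimodules in $\cl B$ are bimodules
over $L^\infty(Y)$ and $L^\infty(X)$. The predual of $\cl B$ is the
trace class $\Gamma=\Gamma(X,Y)=L^2(X)\hat\otimes L^2(Y)$, with
$\langle T,\xi\otimes\eta\rangle=\int (T\xi)\eta$. Closures in $\Gamma$
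are norm closures, and $[\,\cdot\,]$ denotes linear span.

A subset of $X\times Y$ is \emph{marginally null} if it lies in
$(X_0\times Y)\cup(X\times Y_0)$ with $X_0,Y_0$ null. Elements of
$\Gamma$ are functions defined marginally almost everywhere (m.a.e.),
and an absolutely convergent series in $\Gamma$ converges absolutely
m.a.e. to its sum. A \emph{rectangle} is a product of two measurable
sets. A set is \emph{$\omega$-open} if it is a countable union of
rectangles up to a marginally null set, and \emph{$\omega$-closed} if
its complement is $\omega$-open.

A \emph{step set} is a finite union of rectangles. The algebra
$\cl E=\cl E(X,Y)$ of \emph{step functions}, spanned by the
characteristic functions of rectangles, is dense in $\Gamma$. Let
$\|w\|_{\rm m}$ be the norm of multiplication by $w$ on $\Gamma$ (the
Schur multiplier norm), and let $\fA\subseteq\Gamma$ be the completion
of $\cl E$ in this norm. For $w\in\fA$ we have
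$\|w\|_\Gamma\le\|w\|_{\rm m}$ and $|w|\le\|w\|_{\rm m}$ m.a.e. The
adjoint of multiplication by $w$ is denoted $S_w:\cl B\to\cl B$, and we
write $T_R=S_{\chi_R}(T)$ when $R$ is a rectangle. A \emph{submodule}
is a closed subspace of $\Gamma$ invariant under $\cl E$.

For an $\omega$-closed set $\kappa$, let $J(\kappa)$ be the ideal of
step functions vanishing m.a.e. on $\kappa$. The reflexive
masa-bimodules are exactly the spaces
$$\Mx(\kappa)=\{T\in\cl B: S_w(T)=0 \mbox{ for all } w\in J(\kappa)\},$$
and $\kappa$ is called the \emph{support} of $\Mx(\kappa)$. Set
$$\Px(\kappa)=\Mx(\kappa)_\perp=\overline{J(\kappa)},\qquad
\Pn(\kappa)=\{h\in\Gamma: h=0 \mbox{ m.a.e. on }\kappa\}.$$
Both are submodules closed under complex conjugation, and $\kappa$ is
\emph{operator synthetic} if they coincide. The reflexive hull of
$\Mx(\kappa)+\Mx(\lambda)$ is $\Mx(\kappa\cup\lambda)$. Hence the weak*
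closure of this sum is reflexive if and only if
\begin{equation}\label{eq_sum}
\Px(\kappa)\cap\Px(\lambda)=\Px(\kappa\cup\lambda).
\end{equation}

Call a sequence $(R_N)$ of rectangles \emph{exhausting} if the measures
of their sides tend to $1$; then $\chi_{R_N}h\to h$ for all
$h\in\Gamma$. We shall use \cite[Lemma 3.4]{eks}: if an $\omega$-closed
set $\kappa$ is covered, up to a marginally null set, by countably many
rectangles, then there is an exhausting sequence $(R_N)$ such that each
$\kappa\cap R_N$ is covered by finitely many of them.

\begin{lemma}\label{l_loc}
Let $h\in\Gamma$ and let $\cl I$ be a submodule.

(i) If $\kappa^c$ is, up to a marginally null set, the union of the
rectangles $Q_i$, $i\in\bb N$, and $\chi_{Q_i}h\in\cl I$ for all $i$,
then $J(\kappa)h\subseteq\cl I$.

(ii) If $g_n\in\cl E$ and $\sum_n\|h-g_n\|_\Gamma<\infty$, then there
is an exhausting sequence $(R_N)$ such that, for each $N$,
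$\chi_{R_N}g_n\to\chi_{R_N}h$ in $\fA$. In particular, $\cl I\cap\fA$
is dense in $\cl I$.
\end{lemma}
\begin{proof}
(i) Let $w\in J(\kappa)$ and apply the quoted lemma to the step set
$\{w\ne0\}$. Each $\chi_{R_N}w$ is a finite sum $\sum_iw_i\chi_{Q_i}$
with $w_i\in\cl E$, so $wh=\lim_N\chi_{R_N}wh\in\cl I$.

(ii) Write $h-g_n=\sum_i\xi_{n,i}\otimes\eta_{n,i}$ with
$\sum_i\|\xi_{n,i}\|_2^2=\sum_i\|\eta_{n,i}\|_2^2=\|h-g_n\|_\Gamma$.
Choose positive $\delta_n\to0$ with
$\sum_n\|h-g_n\|_\Gamma/\delta_n<\infty$. Let $R_N$ be the rectangle on
which the integrable functions $\sum_{n,i}|\xi_{n,i}(x)|^2/\delta_n$
and $\sum_{n,i}|\eta_{n,i}(y)|^2/\delta_n$ are both at most $N$. By the
Cauchy--Schwarz inequality,
$\|\chi_{R_N}(h-g_n)\|_{\rm m}\le N\delta_n$.
\end{proof}

For a standard probability space $Z$, put
$\Gamma^Z=\Gamma(X\times Z,Y\times Z)$,
$$\kappa^Z=\{((x,u),(y,v)):(x,y)\in\kappa,\ u,v\in Z\},$$
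and $J^Z(\kappa)=[w\otimes\varphi: w\in J(\kappa),\ \varphi\in\cl E(Z,Z)]$.
Measurable subsets of a product can be approximated in measure by
finite unions of product sets. Thus $\overline{J^Z(\kappa)F}$ is a
submodule of $\Gamma^Z$, and Lemma \ref{l_loc} (i) gives
\begin{equation}\label{eq_amp}
\overline{J(\kappa^Z)F}=\overline{J^Z(\kappa)F},\qquad F\in\Gamma^Z.
\end{equation}
Taking $F=1$, we see that $\Px(\kappa^Z)$ is the closed span of
$\Px(\kappa)\otimes\Gamma(Z,Z)$, and so
$\Mx(\kappa^Z)=\Mx(\kappa)\bar\otimes\cl B(L^2(Z))$. This
\emph{ampliation} is always regarded as a bimodule over
$L^\infty(Y\times Z)$ and $L^\infty(X\times Z)$.

\begin{definition}
Let $\cl V=\Mx(\kappa)$.

(i) $\cl V$ satisfies \emph{Ditkin's condition} if
$h\in\overline{J(\kappa)h}$ for all $h\in\Px(\kappa)$.

(ii) $\cl V$ has the \emph{Ditkin approximation property} if there is a
net $(w_i)\subseteq J(\kappa)$ such that $(w_i\otimes1)F\to F$ for all
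$F\in\Px(\kappa^{\bb T})$.
\end{definition}

Neither definition includes synthesis as a requirement; the analogous
separation in Harmonic Analysis is due to J.D. Stegeman \cite{steg}.
The net in (ii) need not be bounded, and the mode of convergence is the
stable point-norm convergence of Operator Space Theory \cite{er}. The
next proposition is the classical argument for Ditkin sets (compare
\cite[Theorem 7.1]{st}).

\begin{proposition}\label{p_suf}
If $\cl V=\Mx(\kappa)$ satisfies Ditkin's condition, then it is
summable. If, moreover, $\cl V=\cap_j\cl V_j$ for a countable family of
reflexive masa-bimodules, then
$\overline{\cl U+\cl V}^{w^*}=\cap_j\overline{\cl U+\cl V_j}^{w^*}$ for
every weak* closed masa-bimodule $\cl U$.
\end{proposition}
\begin{proof}
If $h\in\Px(\kappa)\cap\Px(\lambda)$ then
$h\in\overline{J(\kappa)h}\subseteq\Px(\kappa\cup\lambda)$, which is
(\ref{eq_sum}). Let $\kappa_j$ be the support of $\cl V_j$, so that
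$\kappa=\cap_j\kappa_j$ up to a marginally null set. For
$h\in\cl U_\perp\cap\cl V_\perp$, Lemma \ref{l_loc} (i) shows that
$\overline{J(\kappa)h}$, and hence $h$, lies in the closed span of the
spaces $J(\kappa_j)h\subseteq\cl U_\perp\cap(\cl V_j)_\perp$. Taking
annihilators gives the non-trivial inclusion.
\end{proof}

\section{Slices of reflexive masa-bimodules}\label{s_sl}

In this section we encode a submodule in the level sets of averages of
independent signs. The use of such level sets is familiar from proofs
of Malliavin's theorem (see \cite[Chapter 7]{rudin}). We first compare
the uniform measure on a level set with a Riesz product.

For $z\in\{\pm1\}^N$ let $s(z)=\frac1N\sum_iz_i$. If the character
$\gamma$ of $\{\pm1\}^N$ is a product of $k$ distinct coordinates, put
$d(\gamma)=\min(k,N-k)$.

\begin{lemma}\label{l_sl}
Let $t\in[-\frac12,\frac12]$ be rational. For $N$ with
$N(1-t)/4\in\bb Z$, let $\mu_{N,t}$ be the uniform probability measure
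on $\{s=t\}$. Then $\hat\mu_{N,t}(\gamma)=1$ if $d(\gamma)=0$, and
$\max_\gamma|\hat\mu_{N,t}(\gamma)-t^{d(\gamma)}|\to0$ as $N\to\infty$.
\end{lemma}
\begin{proof}
On $\{s=t\}$ the number of negative coordinates is even, so the product
of all coordinates is $1$. With $d=d(\gamma)$, permutation invariance
therefore gives
$$\hat\mu_{N,t}(\gamma)=\int z_1\cdots z_d\,d\mu_{N,t}
=\int\prod_{i=1}^d\frac{z_{2i-1}+z_{2i}}2\,d\mu_{N,t}.$$
Fix $d_0$. As $N\to\infty$, the first $2d_0$ coordinates converge in
distribution to independent signs of mean $t$. For $d<d_0$ the first
integral thus tends to $t^d$. For $d\ge d_0$ we have
$|t^d|\le2^{-d_0}$, and the modulus of the second integral is at most
$\mu_{N,t}\{z_{2i-1}=z_{2i},\ i\le d_0\}$, which tends to
$((1+t^2)/2)^{d_0}$. Now let $d_0\to\infty$.
\end{proof}

\begin{theorem}\label{th_sl}
Let $\cl I\subseteq\Gamma$ be a submodule closed under complex
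conjugation. There exist a standard probability space $G$, an
$\omega$-closed set $\lambda\subseteq(X\times G)\times(Y\times G)$ and
a linear contraction $P:\Gamma^G\to\Gamma$ such that
\begin{itemize}
\item[(a)] $P(h\otimes1)=h$ and $P((w\otimes1)F)=wP(F)$ for
$h\in\Gamma$, $w\in\cl E$, $F\in\Gamma^G$;
\item[(b)] $\cl I\otimes1\subseteq\Px(\lambda)$;
\item[(c)] $P(\Px(\lambda))\subseteq\cl I$;
\item[(d)] if $\cl I=\Pn(\sigma)$ for an $\omega$-closed set $\sigma$,
then $\lambda$ is operator synthetic.
\end{itemize}
\end{theorem}
\begin{proof}
The space $\cl I_0=\cl I\cap\fA$ is an ideal of $\fA$, and
$\cl I_0\Gamma\subseteq\cl I$ because $\cl E$ is dense in $\Gamma$. By
Lemma \ref{l_loc} (ii), there is a sequence $(f_n)$ of real functions
in $\cl I_0$, each repeated infinitely often, whose span is dense in
$\cl I$. Choose rational-valued step functions $a_n$ such that
$$b_n=a_n-nf_n\quad\mbox{satisfies}\quad\|b_n\|_{\rm m}\le\tfrac12.$$
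Let $e_{n,t}$ be the characteristic function of $\{a_n=t\}$, and let
$\Lambda_n$ be the finite set of values of $a_n$ in
$[-\frac12,\frac12]$. If $|t|>\frac12$, then $t-b_n$ is invertible in
$\fA$ and $e_{n,t}(t-b_n)=ne_{n,t}f_n$; thus $e_{n,t}\in\cl I_0$.
Consequently
\begin{equation}\label{eq_pow}
b_n^d\equiv a_n^d\equiv\sum_{t\in\Lambda_n}t^de_{n,t}
\pmod{\cl I_0},\qquad d\ge0.
\end{equation}

Take an integer $N_n$ with $N_n(1-t)/4\in\bb Z$ for all
$t\in\Lambda_n$. Put $G_n=\{\pm1\}^{N_n}$ and $\nu_{n,t}=\mu_{N_n,t}$,
and for $\gamma\in\hat G_n$ define
$$p_n(\gamma)=b_n^{d(\gamma)}+\sum_{t\in\Lambda_n}
\bigl(\hat\nu_{n,t}(\gamma)-t^{d(\gamma)}\bigr)e_{n,t}\in\fA.$$
If $d(\gamma)=0$ then $p_n(\gamma)=1$. Otherwise the first term has
norm at most $\frac12$. The finitely many functions $e_{n,t}$ do not
depend on $N_n$, so by Lemma \ref{l_sl} we can fix $N_n$ so large that
$\|p_n(\gamma)\|_{\rm m}\le1$ for all $\gamma$. By (\ref{eq_pow}),
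\begin{equation}\label{eq_p}
p_n(\gamma)\equiv\sum_{t\in\Lambda_n}\hat\nu_{n,t}(\gamma)e_{n,t}
\pmod{\cl I_0}.
\end{equation}

Let $G=\prod_nG_n$, with Haar measure, and $G^{(r)}=\prod_{n\le r}G_n$.
Write $s_n(z)=s(z_n)$ for $z=(z_n)\in G$, and
$\varphi^\sharp(u,v)=\varphi(uv)$ for a function $\varphi$ on $G$.
Define step sets
$$\lambda_r=\{((x,u),(y,v)): s_n(uv)=a_n(x,y)\mbox{ for all }n\le r\},$$
and let $\lambda=\cap_r\lambda_r$. For $\gamma=(\gamma_n)\in\hat G$ put
$p(\gamma)=\prod_np_n(\gamma_n)$; almost all factors equal $1$, and
$\|p(\gamma)\|_{\rm m}\le1$. For $F\in\Gamma^G$ let
$$F_\gamma=\iint F((\cdot,u),(\cdot,v))\gamma(u)\gamma(v)\,du\,dv
\in\Gamma.$$
These are the diagonal blocks of $F$ with respect to the basis $\hat G$
of $L^2(G)$, so $\sum_\gamma\|F_\gamma\|_\Gamma\le\|F\|_\Gamma$. Hence
$$P(F)=\sum_{\gamma\in\hat G}p(\gamma)F_\gamma$$
defines a contraction, and (a) is clear.

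(b) The step function $\frac1n(a_n\otimes1-1\otimes s_n^\sharp)$
vanishes on $\lambda$. Since $\|s_n^\sharp\|_\Gamma\le1$, its distance
from $f_n\otimes1$ is at most $\frac3{2n}$. Each term of $(f_n)$ occurs
infinitely often, so $f_n\otimes1\in\Px(\lambda)$ for all $n$.

(c) By Lemma \ref{l_loc} (i), $\Px(\lambda)$ is the closure of the
increasing union $\cup_r\chi_{\lambda_r^c}\Gamma^G$. It is therefore
enough to consider an $F$ which, for some $r$, vanishes on $\lambda_r$
and depends on $u,v$ only through their images in $G^{(r)}$. Regard $F$
as a family $(F(u,v))_{u,v\in G^{(r)}}$ in $\Gamma$; then
$\sum_\gamma\gamma(z)F_\gamma=\int F(u,uz)\,du$. For
$t\in\prod_{n\le r}\Lambda_n$ put $e_t=\prod_{n\le r}e_{n,t_n}$ and
$\nu_t=\otimes_{n\le r}\nu_{n,t_n}$. By (\ref{eq_p}), $P(F)$ is
congruent modulo $\cl I$ to
$$\sum_te_t\sum_\gamma\hat\nu_t(\gamma)F_\gamma
=\sum_t\iint e_tF(u,uz)\,du\,d\nu_t(z).$$
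This is zero, because $F$ vanishes on $\lambda_r$.

(d) Simultaneous translation of $u$ and $v$ is a strongly continuous
isometric action of $G$ on $\Gamma^G$ which preserves $\Pn(\lambda)$.
So $\Pn(\lambda)$ is the closed span of the eigenvectors it contains.
An eigenvector becomes invariant on multiplication by a character of
$u$, which is a step function with square $1$. It thus suffices to show
that every invariant $F\in\Pn(\lambda)$ lies in $\Px(\lambda)$. Such an
$F$ is block diagonal: $F=\sum_\gamma F_\gamma\otimes\gamma^\sharp$.

This expansion converges absolutely to $0$ at all points of $\lambda$
with $(x,u)\notin M$ and $(y,v)\notin M'$, for some null sets $M,M'$.
If the sections $M_x$ and $M'_y$ are null, then for \emph{every}
$z\in G$ there is $u\notin M_x$ with $uz\notin M'_y$. Therefore, for
marginally almost all $(x,y)$,
\begin{equation}\label{eq_van}
\sum_\gamma F_\gamma(x,y)\gamma(z)=0
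\quad\mbox{whenever } s_n(z)=a_n(x,y)\mbox{ for all }n.
\end{equation}
Write $\gamma=\gamma_{\le r}\gamma_{>r}$, according to the first $r$
coordinates and the rest, and set
$$F^{(r)}=\sum_\gamma p(\gamma_{>r})F_\gamma\otimes\gamma_{\le r}^\sharp
=\sum_{z\in G^{(r)}}k_z\otimes\chi_z^\sharp,\qquad
k_z=\sum_\gamma\gamma_{\le r}(z)p(\gamma_{>r})F_\gamma,$$
where $\chi_z$ is the characteristic function of the cylinder over $z$.
By dominated convergence, $F^{(r)}\to F$ in $\Gamma^G$.

Let $\epsilon_z\in\cl E$ be the characteristic function of
$\{a_n=s(z_n),\ n\le r\}$. Elements of $\cl I_0$ vanish m.a.e. on
$\sigma$. So at marginally almost every $(x,y)\in\sigma$ we have, for
all $n$, that $t_n=a_n(x,y)$ lies in $\Lambda_n$ and that
$p_n(\gamma_n)(x,y)=\hat\nu_{n,t_n}(\gamma_n)$. At such a point,
$$k_z(x,y)=\int\sum_\gamma F_\gamma(x,y)\gamma(z,z')\,
d(\otimes_{n>r}\nu_{n,t_n})(z'),$$
and by (\ref{eq_van}) this vanishes if $\epsilon_z(x,y)=1$. Thus
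$\epsilon_zk_z\in\Pn(\sigma)=\cl I$, and (b) yields
$\epsilon_zk_z\otimes\chi_z^\sharp\in\Px(\lambda)$. Since
$(1-\epsilon_z)\otimes\chi_z^\sharp\in J(\lambda)$, we also have
$(1-\epsilon_z)k_z\otimes\chi_z^\sharp\in\Px(\lambda)$. Hence each
$F^{(r)}$, and so $F$, belongs to $\Px(\lambda)$.
\end{proof}

In dual terms, (a)--(c) say that the masa-bimodule $\cl I^\perp$ is the
compression of $\Mx(\lambda)$ to the functions independent of the
variable in $G$, and that $P^*$ is a right inverse for this compression.

\begin{corollary}\label{c_sl}
With the notation of Theorem \ref{th_sl}, let $\kappa\subseteq X\times Y$
be $\omega$-closed and suppose that the pair $\kappa^G,\lambda$
satisfies (\ref{eq_sum}). Then
$\cl I\cap\Px(\kappa)\subseteq\overline{[J(\kappa)\cl I]}$.
\end{corollary}
\begin{proof}
If $h\in\cl I\cap\Px(\kappa)$, then
$h\otimes1\in\Px(\kappa^G\cup\lambda)$ by (b) and the hypothesis. By
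Lemma \ref{l_loc} (i), this space is the closed span of
$(J(\kappa)\otimes1)\Px(\lambda)$. Apply $P$ and use (a) and (c).
\end{proof}

\section{Sums of masa-bimodules}\label{s_sum}

Corollary \ref{c_sl} will give Ditkin's condition for a single real
function. To treat a sequence of functions simultaneously, we use
countably many copies of L. Schwartz's example of non-synthesis for the
sphere (see \cite[Section 7.3]{rudin}).

\begin{lemma}\label{l_sch}
There exist a standard probability space $Z$, a bounded sequence of
real functions $f_k\in\Gamma(Z,Z)$, operators $C,C_1,C_2,\dots$ on
$L^2(Z)$ and a constant $c$ such that $\langle C,1\rangle=1$,
$$\langle C_l,\varphi f_k\rangle=\delta_{kl}\langle C,\varphi\rangle,
\qquad\varphi\in\cl E(Z,Z),$$
and $\|\sum_lT_l\otimes C_l\|\le c\max_l\|T_l\|$ for every finite
family $(T_l)$ of operators between two Hilbert spaces.
\end{lemma}
\begin{proof}
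Let $\sigma_r$ be normalised surface measure on the sphere of radius
$r$ about $0$ in $\bb T^3=(\bb R/2\pi\bb Z)^3$, so that
$\hat\sigma_r(\xi)=\sin(r|\xi|)/(r|\xi|)$. Let $\sigma=\sigma_1$, and
let $D$ be the distribution $\frac{d}{dr}\sigma_r|_{r=1}$. Then
$|\hat D|\le2$, $\hat D(0)=0$, and $|\hat\sigma(\xi)|\le\sin1$ for
$\xi\in\bb Z^3\setminus\{0\}$. Choose a real $f\in C^\infty(\bb T^3)$
equal to $|z|-1$ near the unit sphere. From $f\sigma_r=(r-1)\sigma_r$
we get $f\sigma=0$ and $fD=\sigma$.

Put $Z=(\bb T^3)^{\bb N}$ and $f_k(u,v)=f(v_k-u_k)$; then
$\|f_k\|_{\rm m}\le\sum_\xi|\hat f(\xi)|$. Let $C$ be convolution by
$\sigma^{\otimes\bb N}$, and let $C_l$ be convolution by the
pseudomeasure obtained on replacing the $l$th factor by $D$. The map
$S_{f_k}$ multiplies the $k$th factor by $f$, so
$S_{f_k}(C_l)=\delta_{kl}C$. Finally, the $C_l$ are diagonal in the
basis of characters. At a character with $j$ non-trivial components,
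the moduli of their eigenvalues have sum at most $2j(\sin1)^{j-1}$,
which is bounded in $j$.
\end{proof}

\begin{theorem}\label{th_main}
Let $\cl V=\Mx(\kappa)$ be a reflexive masa-bimodule. The following are
equivalent:

(i) \ \ $\cl V\bar\otimes\cl B(L^2(\bb T))$ is summable;

(ii) \ $\cl V\bar\otimes\cl B(L^2(Z))$ is summable for every standard
probability space $Z$;

(iii) $\cl V\bar\otimes\cl B(L^2(\bb T))$ satisfies Ditkin's condition;

(iv) \ $\cl V$ has the Ditkin approximation property.

\noindent If they hold, then $\cl V$ itself satisfies Ditkin's
condition and is summable.
\end{theorem}
\begin{proof}
Assume (iv). An isometry $L^2(Z)\to L^2(\bb T)$ embeds $\Px(\kappa^Z)$
isometrically in $\Px(\kappa^{\bb T})$ and respects multiplication by
$w\otimes1$. So every ampliation of $\cl V$, including $\cl V$,
satisfies Ditkin's condition. By Proposition \ref{p_suf}, (iv) implies
(ii), (iii) and the last assertion, and each of (ii), (iii) implies (i).

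It remains to prove (i)$\Rightarrow$(iv). Put $E=\Px(\kappa^{\bb T})$
and use the notation of Lemma \ref{l_sch}.

\smallskip
\emph{Step 1. Every real $F\in\Px(\kappa^{\bb T\times Z})$ belongs to
$\overline{J(\kappa^{\bb T\times Z})F}$.}

The submodule $\cl I$ generated by $F$ is closed under conjugation. Let
$G$ and $\lambda$ be given by Theorem \ref{th_sl}. The non-atomic
standard probability spaces $\bb T\times Z\times G$ and $\bb T$ are
isomorphic, so $\Mx(\kappa^{\bb T\times Z\times G})$ is summable.
Corollary \ref{c_sl} gives
$F\in\overline{[J(\kappa^{\bb T\times Z})\cl I]}
=\overline{J(\kappa^{\bb T\times Z})F}$.

\smallskip
\emph{Step 2. If $h_k\in E$, $\sum_k\|h_k\|_\Gamma<\infty$ and
$\epsilon>0$, then $\sum_k\|h_k-wh_k\|_\Gamma<\epsilon$ for some
$w\in J^{\bb T}(\kappa)$.}

Listing real and imaginary parts separately, we may assume that the
$h_k$ are real. Apply Step 1 to $F=\sum_kh_k\otimes f_k$. Approximating
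measurable sets by product sets, as for (\ref{eq_amp}), we find a
finite sum $W=\sum_iw_i\otimes\varphi_i$ with $w_i\in J^{\bb T}(\kappa)$,
$\varphi_i\in\cl E(Z,Z)$ and $\|F-WF\|_\Gamma<\epsilon/c$. Let
$L_l:\Gamma^{\bb T\times Z}\to\Gamma^{\bb T}$ be the slice map
$L_l(h\otimes g)=\langle C_l,g\rangle h$. By Lemma \ref{l_sch} and
duality, $\sum_l\|L_l(F')\|_\Gamma\le c\|F'\|_\Gamma$ for all $F'$.
Moreover,
$$L_l(F-WF)=h_l-wh_l,\qquad\mbox{where }
w=\sum_i\langle C,\varphi_i\rangle w_i.$$
Since $w$ does not depend on $l$, the claim follows.

\smallskip
\emph{Step 3. Removing the dependence on the variables in $\bb T$.}

By a theorem of Grothendieck \cite[Proposition 1.e.3]{lt}, the linear
functionals on $\cl B(E)$ continuous for uniform convergence on compact
sets have the form $A\mapsto\sum_k\langle T_k,Ah_k\rangle$, with
$(T_k)$ bounded in $E^*$ and $\sum_k\|h_k\|_\Gamma<\infty$. Step 2 and
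the Hahn--Banach theorem thus show that the identity of $E$ is a limit,
uniformly on compact sets, of multiplications by elements of
$J^{\bb T}(\kappa)$.

Let $\cl G$ be the group of unitaries on $L^2(\bb T)$ which are
diagonal in the basis of characters; it is compact in the strong
operator topology. For $U,V\in\cl G$ put
$\theta_{U,V}(h\otimes\xi\otimes\eta)=h\otimes U\xi\otimes V\eta$,
where $h\in\Gamma$ and $\xi,\eta\in L^2(\bb T)$. This is a strongly
continuous isometric action of $\cl G\times\cl G$ on $E$. Given a
finite set $\cl F\subseteq E$ and $\epsilon>0$, the orbit of $\cl F$ is
compact. So there is $w\in J^{\bb T}(\kappa)$ with
$$\|\theta_{U,V}^{-1}(w\,\theta_{U,V}F)-F\|_\Gamma\le\epsilon,
\qquad F\in\cl F,\ U,V\in\cl G.$$
If $M_a$ is multiplication by $a\in L^\infty(\bb T)$, then
$\int_{\cl G}U^*M_aU\,dU$ is the diagonal part of $M_a$, namely
$(\int a)I$. Integrating over $U$ and $V$ therefore gives
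$\|(w'\otimes1)F-F\|_\Gamma\le\epsilon$ for $F\in\cl F$, where
$w'\in J(\kappa)$ is the integral of $w$ over its two variables in
$\bb T$. This proves (iv).
\end{proof}

We next give a criterion in terms of ranges of bimodule maps, which are
not assumed to be weak* continuous. Put
$\cl N(\kappa)=[S_w(T):w\in J(\kappa),\ T\in\cl B]$.

\begin{proposition}\label{p_sep}
Let $\cl V=\Mx(\kappa)$. Suppose that for every non-zero $T\in\cl V$
there is a bounded masa-bimodule map $\Phi:\cl B\to\cl V$ with
$\Phi(T)\ne0$. Then $\cl V$ has the Ditkin approximation property.
\end{proposition}
\begin{proof}
Each such $\Phi$ annihilates $\cl N(\kappa)$, since
$\Phi S_w=S_w\Phi=0$ for $w\in J(\kappa)$. Thus $\cl V$ meets the norm
closure of $\cl N(\kappa)$ only in $0$.

We verify Theorem \ref{th_main} (iii). Let $F\in\Px(\kappa^{\bb T})$
and let the operator $T$ annihilate $J(\kappa^{\bb T})F$. Choose
$g_n\in J^{\bb T}(\kappa)$ with $\sum_n\|F-g_n\|_\Gamma<\infty$, and
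take $(R_N)$ from Lemma \ref{l_loc} (ii). The operator
$A=S_{\chi_{R_N}F}(T)$ annihilates $J(\kappa^{\bb T})$, so its slices
$({\rm id}\otimes\omega)(A)$, $\omega\in\Gamma(\bb T,\bb T)$, lie in
$\cl V$. But $A$ is the norm limit of the operators $S_{g_n}(T_{R_N})$,
whose slices lie in $\cl N(\kappa)$. Hence $A=0$ and
$\langle T,\chi_{R_N}F\rangle=\langle A,1\rangle=0$. Letting
$N\to\infty$ gives $\langle T,F\rangle=0$, as required.
\end{proof}

A \emph{Schur idempotent} is a weak* continuous idempotent
masa-bimodule map on $\cl B$. Such maps commute, and each is the
adjoint of multiplication by the characteristic function of a set that
is both $\omega$-open and $\omega$-closed \cite{kp}. Write
$\limsup\ran\phi_n$ for the set of weak* cluster points of sequences
$(T_n)$ with $T_n\in\ran\phi_n$. Following \cite{et}, a weak* closed
subspace $\cl V$ is \emph{$\fI$-decomposable} if there are Schur
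idempotents $\phi_n,\psi_n$ with $\sup_n\|\phi_n\|<\infty$,
$$\ran\psi_n\subseteq\cl V\subseteq\ran\phi_n+\ran\psi_n\quad(n\in\bb N),
\qquad\limsup\ran\phi_n\subseteq\cl V.$$
These spaces are reflexive masa-bimodules \cite{et}. Note that
\begin{equation}\label{eq_fix}
T\in\cl V,\ \psi_n(T)=0\ \Longrightarrow\
T=(\phi_n+\psi_n-\phi_n\psi_n)(T)=\phi_n(T).
\end{equation}

\begin{definition}
Let $\Ds$ be the class of $\omega$-closed sets which, up to a
marginally null set, are countable unions of supports of finite
intersections of $\fI$-decomposable masa-bimodules.
\end{definition}

By the examples in \cite[Section 3]{et}, $\Ds$ contains every
$\omega$-closed countable union of sets of finite width. In particular,
it contains every $\omega$-closed countable union of ternary sets
$\{(x,y):f(x)=g(y)\}$, with $f,g$ real and measurable.

\begin{lemma}\label{l_ds}
Let $\kappa\in\Ds$ and $0\ne T\in\Mx(\kappa)$. There is a bounded
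sequence $(\theta_n)$ of Schur idempotents such that
$\limsup\ran\theta_n\subseteq\Mx(\kappa)$ and $\theta_n(T)$ is a
non-zero operator independent of $n$.
\end{lemma}
\begin{proof}
Let $\kappa=\cup_i\kappa_i$ as in the definition, and let the
rectangles $Q_i$ have union $\kappa^c$, both up to marginally null
sets. We first find, by a Baire category argument, a rectangle $R$ and
an index $i$ with $0\ne T_R\in\Mx(\kappa_i)$. Suppose there are none.
Give $X$ and $Y$ Polish topologies, and let $R_0$ be a rectangle with
conull sides which is covered by the sets $\kappa_i$ and $Q_i$. If
$T_{R_{i-1}}\neq0$, then $T_{R_{i-1}}\notin\Mx(\kappa_i)$, so there is
a rectangle $R_i\subseteq R_{i-1}$ disjoint from $\kappa_i$ with
$T_{R_i}\ne0$. Since $T_{Q_i}=0$, we may shrink $R_i$ to be disjoint
from $Q_i$ and then, by inner regularity, compact. A point of
$\cap_iR_i$ lies in $R_0$ but in no $\kappa_i$ or $Q_i$, a
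contradiction.

Write $\Mx(\kappa_i)=\cap_{j=1}^k\cl V_j$, where $\cl V_j$ is
$\fI$-decomposable with idempotents $\phi^j_n,\psi^j_n$. Starting from
$T_0=T_R$, define non-zero $T_j\in\Mx(\kappa_i)$ as follows. If
$\psi^j_m(T_{j-1})\ne0$ for some $m$, put $\theta_n^j=\psi^j_m$ for all
$n$ and $T_j=\psi_m^j(T_{j-1})$. Otherwise put $\theta^j_n=\phi^j_n$
and $T_j=T_{j-1}$. In both cases $\theta_n^j(T_{j-1})=T_j$, by
(\ref{eq_fix}), and $\limsup\ran\theta^j_n\subseteq\cl V_j$. The maps
$\theta_n=\theta_n^k\cdots\theta_n^1S_{\chi_R}$ have the required
properties.
\end{proof}

\begin{corollary}\label{c_ds}
If $\kappa\in\Ds$, then $\cl V=\Mx(\kappa)$ has the Ditkin
approximation property. In particular,
$\overline{\cl U+\cl V}^{w^*}$ is reflexive for every reflexive
masa-bimodule $\cl U$, and the intersection formula of Proposition
\ref{p_suf} holds.
\end{corollary}
\begin{proof}
A point-weak* cluster point of the sequence in Lemma \ref{l_ds} is a
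bounded masa-bimodule map $\Phi:\cl B\to\cl V$ with $\Phi(T)\ne0$.
Apply Proposition \ref{p_sep} and Theorem \ref{th_main}.
\end{proof}

This contains \cite[Corollary 3.5]{et}. The following example shows
that it is strictly more general.

\medskip
\noindent{\bf Example.} Let $X=Y=\bb F_2^{\bb N}$, with Haar measure
$m$ and unit vectors $e_n$. Let $\kappa$ be the closed set of pairs
differing in at most one coordinate. It is a countable union of graphs
of translations, so $\kappa\in\Ds$. We claim that $\Mx(\kappa)$ is not
an intersection $\cap_{j=1}^k\cl V_j$ of $\fI$-decomposable
masa-bimodules.

Suppose it is. Let $\Phi_j$ be a point-weak* cluster point of
$(\phi_n^j)_n$, and let $O_j$ be the union of the supports of the
spaces $\ran\psi^j_n$, represented as a countable union of rectangles.
By the pigeonhole principle there is $I\subseteq\{1,\dots,k\}$ such
that, with $O=\cap_{j\in I}O_j$, the set
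$$\alpha_n=\{x:(x,x+e_n)\in O\setminus\cup_{j\notin I}O_j\}$$
has measure at least $2^{-k}$ for infinitely many $n$. We consider only
these $n$. Let $U_z$ be translation by $z$, and put
$V_n=U_{e_n}M_{\chi_{\alpha_n}}$. Let $\Phi$ be the composition of the
$\Phi_j$, $j\notin I$, and $\omega(T)=\langle\Phi(T),1\rangle$. By
(\ref{eq_fix}), $\Phi(V_n)=V_n$, so $\omega(V_n)\ge2^{-k}$.

Since $U_z^*\Phi(U_z)$ commutes with the masa,
$\Phi(U_z)=U_zM_{\varphi_z}$ with $\|\varphi_z\|_\infty\le\|\Phi\|$.
For a rectangle $R\subseteq O$, the operator $\Phi(U_z)_R$ lies in
every $\cl V_j$, hence in $\Mx(\kappa)$. So if $z$ has at least two
non-zero coordinates, $\varphi_z(x)=0$ for almost all $x$ with
$(x,x+z)\in O$. For $r\geq1$ and distinct $n_1,\dots,n_{2r}>n$, put
$z=e_n+\sum_ie_{n_i}$. It follows that
$$|\omega(V_{n_1}V_{n_2}^*\cdots V_{n_{2r-1}}V_{n_{2r}}^*V_n)|
\le\|\Phi\|\,m\{x\in\alpha_n:(x,x+z)\notin O\}.$$
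For fixed $n$ the right side tends to $0$ as $\min_in_i\to\infty$,
because $O$ is a countable union of rectangles and translation is
continuous in measure.

On the C*-algebra generated by the $V_n$, write
$\omega=(\pi(\cdot)\xi,\eta)$ for a representation $\pi$ on a separable
Hilbert space. Pass to a subsequence along which $\pi(V_n)$ converges
weakly to an operator $M$. Taking limits in one index at a time, with
$n$ last, we get $((MM^*)^rM\xi,\eta)=0$ for all $r\ge1$, while
$(M\xi,\eta)\ge2^{-k}$. This is impossible, as $M$ lies in the norm
closed span of the operators $(MM^*)^rM$, $r\ge1$.

\section{Connections with operator synthesis}\label{s_syn}

An $\omega$-closed set $\kappa$ is \emph{operator Ditkin} if every
$h\in\Pn(\kappa)$ is a limit of products $wh$, where $w$ is a Schur
multiplier vanishing on an $\omega$-open set containing $\kappa$. This
is the case if $\kappa$ is operator synthetic and $\Mx(\kappa)$
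satisfies Ditkin's condition. By \cite[Theorem 7.1]{st}, the union of
an operator Ditkin set and an operator synthetic set is operator
synthetic.

\begin{theorem}\label{th_un}
For an $\omega$-closed set $\kappa$, the following are equivalent:

(i) \ \ $\kappa^{\bb T}\cup\lambda$ is operator synthetic whenever
$\lambda\subseteq(X\times\bb T)\times(Y\times\bb T)$ is;

(ii) \ $\kappa^{\bb T}$ is operator Ditkin;

(iii) $\kappa$ is operator synthetic and $\Mx(\kappa)$ has the Ditkin
approximation property.
\end{theorem}
\begin{proof}
(iii)$\Rightarrow$(ii) By Fubini's theorem, the matrix entries of any
$F\in\Pn(\kappa^{\bb T})$ with respect to a basis of $L^2(\bb T)$ lie
in $\Pn(\kappa)=\Px(\kappa)$. Thus $F\in\Px(\kappa^{\bb T})$, and
$\kappa^{\bb T}$ is operator synthetic. Now use Theorem \ref{th_main}.

(ii)$\Rightarrow$(i) is the result just quoted.

(i)$\Rightarrow$(iii) Put $\kappa'=\kappa^{\bb T}$. Taking
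$\lambda=\emptyset$ shows that $\kappa'$ is operator synthetic.
Considering functions $h\otimes1$, we see that so is $\kappa$.

Let $\sigma\subseteq(X\times\bb T)\times(Y\times\bb T)$ be
$\omega$-closed, and apply Theorem \ref{th_sl} to $\cl I=\Pn(\sigma)$.
The resulting set $\lambda$ is operator synthetic. By (i) and the
isomorphism $\bb T\times G\cong\bb T$, so is $(\kappa')^G\cup\lambda$,
and therefore this pair satisfies (\ref{eq_sum}). Corollary \ref{c_sl}
gives
\begin{equation}\label{eq_min}
\Pn(\sigma)\cap\Px(\kappa')\subseteq\overline{[J(\kappa')\Pn(\sigma)]}.
\end{equation}

Now let $\tau$ be any $\omega$-closed set,
$h\in\Px(\kappa')\cap\Px(\tau)$ and $\epsilon>0$. Write the complement
of $\kappa'$, up to a marginally null set, as a disjoint union of
rectangles $Q_i$. Choose $g_i\in\chi_{Q_i}J(\tau)$ with
$\sum_i\|g_i-\chi_{Q_i}h\|_\Gamma<\epsilon$, and put
$$h'=h+\sum_i(g_i-\chi_{Q_i}h),\qquad W_i=\{g_i\ne0\},\qquad
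\sigma=(\cup_iW_i)^c.$$
Then $h'\in\Px(\kappa')$ and $h'=g_i$ on $Q_i$, so $h'\in\Pn(\sigma)$.
For every $k\in\Pn(\sigma)$ we have
$\chi_{Q_i}k=\chi_{W_i}k\in\Px(\kappa'\cup\tau)$. By Lemma \ref{l_loc}
(i) and (\ref{eq_min}), $h'\in\Px(\kappa'\cup\tau)$. Since
$\|h-h'\|_\Gamma<\epsilon$ and $\epsilon$ is arbitrary,
$h\in\Px(\kappa'\cup\tau)$. Hence $\Mx(\kappa')$ is summable, and
Theorem \ref{th_main} applies.
\end{proof}

We now show that these conditions hold for all sets in $\Ds$. A step
set is \emph{blocky} if it is a finite union
$\cup_i\alpha_i\times\beta_i$ with the $\alpha_i$ pairwise disjoint and
the $\beta_i$ pairwise disjoint. We use \cite[Theorem 1.1]{bghjn}, for
finite matrices, in the following form: \emph{for every $C$ there is
$L$ such that, if $W$ is a step set with $\|\chi_W\|_{\rm m}\le C$,
then $\chi_W=\sum_{i=1}^L\pm\chi_{B_i}$ m.a.e. for some (possibly
empty) blocky sets $B_i$.}

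\begin{lemma}\label{l_bl}
Let $(\theta_n)$ be a bounded sequence of Schur idempotents, with
symbols $\chi_{\kappa_n}$, such that
$\limsup\ran\theta_n\subseteq\Mx(\kappa)$. Then
$\|\chi_{\kappa_n}h\|_\Gamma\to0$ for every $h\in\Pn(\kappa)$.
\end{lemma}
\begin{proof}
For $g\in J(\kappa)$ we have
$\|\chi_{\kappa_n}g\|_\Gamma=\langle\theta_n(T_n),g\rangle$ for some
contractions $T_n$. This tends to $0$, since all weak* cluster points
of $(\theta_n(T_n))$ annihilate $g$. By \cite[Lemma 3.4]{eks}, we may
intersect the $\kappa_n$ with an exhausting sequence of rectangles and
assume that they are step sets. By Lemma \ref{l_loc} (ii), we may also
assume that $h\in\fA$ and $\|h\|_{\rm m}\le1$.

Write $\chi_{\kappa_n}=\sum_{i=1}^L\pm\chi_{B_i}$, with $L$ independent
of $n$. Then $\kappa_n$ is a disjoint union of some of the sets
$A_I=B_I\setminus\cup_{i\in I}B_i$, where $I\subseteq\{1,\dots,L\}$ and
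$B_I=\cap_{i\notin I}B_i$ is blocky. Each $B_i$ has the form
$\{(x,y):a_i(x)=b_i(y)\}$ for measurable maps $a_i,b_i$ into a finite
set of labels. Colour all labels red or blue, independently and with
equal probabilities. Let $R$ be the random rectangle on which $a_i(x)$
is red and $b_i(y)$ is blue for all $i\in I$. Then
$\chi_{A_I}=4^{|I|}\,\bb E\,\chi_{B_I\cap R}$. Hence $\chi_{\kappa_n}$
is a positive combination of characteristic functions of blocky
\emph{subsets} of $\kappa_n$, with total weight at most
$\sum_I4^{|I|}=5^L$.

Given $\epsilon>0$, choose $h_0\in\cl E$ with
$\|h-h_0\|_{\rm m}\le\epsilon$, and let $d\ge1$ bound its rank. Put
$\delta=\epsilon/\sqrt d$, choose $h_1\in\cl E$ with
$\|h-h_1\|_{\rm m}\le\delta$, and let $g$ be the characteristic
function of $\{|h_1|>\delta\}$. Then $g\in J(\kappa)$ and
$|h|\le2\delta+g$. For a rectangle $R$, split the operator $\chi_Rh$ by
the projection onto the range of $\chi_Rh_0$. This gives
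$$\|\chi_Rh\|_\Gamma\le\sqrt d\,\|\chi_Rh\|_2+\|\chi_R(h-h_0)\|_\Gamma
\le3\epsilon\|\chi_R\|_\Gamma+\sqrt d\,\|\chi_Rg\|_\Gamma.$$
The trace norm is additive over the rectangles of a blocky set $B$, and
$\|\chi_B\|_{\rm m}\le1$. So for blocky $B\subseteq\kappa_n$ we have
$\|\chi_Bh\|_\Gamma\le3\epsilon+\sqrt d\,\|\chi_{\kappa_n}g\|_\Gamma$.
It follows that
$\limsup_n\|\chi_{\kappa_n}h\|_\Gamma\le3\cdot5^L\epsilon$.
\end{proof}

\begin{theorem}\label{th_ds}
Every $\kappa\in\Ds$ is operator synthetic and operator Ditkin. In
particular, its union with any operator synthetic set is operator
synthetic.
\end{theorem}
\begin{proof}
Let $T\in\Mx(\kappa)$ and $h\in\Pn(\kappa)\cap\fA$. Suppose that
$S_h(T)\ne0$. Lemma \ref{l_ds}, applied to $S_h(T)$, gives Schur
idempotents $\theta_n$, with symbols $\chi_{\kappa_n}$, such that
$\theta_n(S_h(T))=T'\ne0$ for all $n$. But by Lemma \ref{l_bl},
$\langle T',w\rangle=\langle T,\chi_{\kappa_n}wh\rangle\to0$ for all
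$w\in\cl E$, a contradiction. Thus $S_h(T)=0$, and
$\langle T,h\rangle=0$. By Lemma \ref{l_loc} (ii), $\kappa$ is operator
synthetic. The rest follows from Corollary \ref{c_ds} and Theorem
\ref{th_main}.
\end{proof}

By \cite[Theorem 4.5]{et}, the support of an $\fI$-decomposable
masa-bimodule is strong operator Ditkin as soon as it is operator
synthetic. We obtain the following answer to the questions in Sections
4 and 5 of \cite{et}.

\begin{corollary}
The support of every $\fI$-decomposable masa-bimodule, and in
particular of every approximately $\fI$-injective one, is operator
synthetic and strong operator Ditkin.
\end{corollary}

\section{Converse results at multiplicity one}\label{s_conv}

By \cite[Corollary 3.4]{et}, no closure is needed in Question \ref{q}
when $\cl V$ is approximately $\fI$-injective. We now find all
bimodules with this stronger property. The easy implication is in the
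spirit of \cite[Theorem 2.5]{et} and of W. Rudin's closed sum criterion
\cite{rudin2}.

\begin{theorem}\label{th_alg}
For $\cl V=\Mx(\kappa)$, the following are equivalent:

(i) \ \ $\cl U+\cl V$ is reflexive for every reflexive masa-bimodule
$\cl U$;

(ii) \ $\cl U+\cl V$ is norm closed for every reflexive masa-bimodule
$\cl U$;

(iii) $\cl V$ is the range of a bounded idempotent masa-bimodule map on
$\cl B$.
\end{theorem}
\begin{proof}
(iii)$\Rightarrow$(i) Let $\Phi$ be the idempotent and
$T\in\Mx(\kappa\cup\lambda)$. For $w\in J(\lambda)$ we have
$S_w(T)\in\cl V$, so $S_w(T-\Phi(T))=S_w(T)-\Phi(S_w(T))=0$. Thus
$T\in\Mx(\lambda)+\cl V$.

(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii) For measurable $\alpha\subseteq X$, let
$c(\alpha)\in[0,\infty]$ be the infimum of the constants $c$ such that
$$\|V_{\alpha\times Y}\|\le c\,\|(V+U)_{\alpha\times Y}\|,
\qquad V\in\cl V,\ U\in\cl N(\kappa).$$
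This quantity is subadditive over finite partitions. It is at most $1$
on singletons: if $\{x\}$ is an atom, compression to the rectangle
$\kappa\cap(\{x\}\times Y)$ fixes $V_{\{x\}\times Y}$ and annihilates
$U$.

Suppose that $c(X)=\infty$. Using refining finite partitions which
separate points, we find decreasing sets $\alpha_k$ with
$c(\alpha_k)=\infty$ and with at most one common point. After removing
this point, $\cap_k\alpha_k=\emptyset$. Choose $V_k\in\cl V$ and
$U_k\in\Mx(W_k)$, where $W_k\subseteq\alpha_k\times Y$ is a step set
with $W_k\cap\kappa$ marginally null, such that $\|V_k\|=1$ and
$\|V_k+U_k\|<1/k$. The set $\lambda=\cup_kW_k$ is $\omega$-closed,
because it meets each $\alpha_k^c\times Y$ in a step set. As
$\lambda\cap\kappa$ is marginally null, $\Mx(\lambda)\cap\cl V=\{0\}$.
By (ii), the projection of $\Mx(\lambda)+\cl V$ onto $\cl V$ is
bounded, contrary to the choice of $U_k$ and $V_k$.

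Hence $c(X)<\infty$, and $V+U\mapsto V$ is a well-defined bounded
masa-bimodule map on $\cl V+\cl N(\kappa)$. Bounded masa-bimodule maps
from a sub-bimodule of $\cl B$ into $\cl B$ are completely bounded
\cite[Theorem 2.1]{smith}, and so extend to bounded masa-bimodule maps
on $\cl B$ by Wittstock's theorem \cite[Theorem 3.6.2]{blm}. The
extension $\Phi$ fixes $\cl V$ pointwise and satisfies
$S_w\Phi=\Phi S_w=0$ for $w\in J(\kappa)$. It is therefore an
idempotent with range $\cl V$.
\end{proof}

For weak* closed sums the situation is different. The support in the
next theorem is a non-commutative relative of a Kronecker set, and the
proof of its summability is modelled on S. Saeki's separation arguments
for such sets \cite{saeki1}, \cite{saeki2}.

\begin{theorem}\label{th_ex}
There is a summable masa-bimodule which fails the Ditkin approximation
property. In particular, summability does not pass to ampliations.
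\end{theorem}
\begin{proof}
Let $A=\{0,1\}^{\bb N}$, with the uniform measure, and
$A_n=\{0,1\}^n$; write $a|n\in A_n$ for the initial segment of
$a\in A$. Define finite groups by $K_0=\{1\}$ and
$K_n=\bb F_2^{K_{n-1}\times A_n}\rtimes K_{n-1}$, where
$k\cdot\delta_{(k',b)}=\delta_{(kk',b)}$. Let $K$ be their inverse
limit, and write $x_n=(\xi_n(x),x_{n-1})$ for the image of $x\in K$ in
$K_n$. Define a continuous map $e:A\to K$ by
$\xi_n(e(a))=\delta_{(1,a|n)}$ for all $n$. Then
\begin{equation}\label{eq_xi}
\xi_n(xe(a))=\xi_n(x)+\delta_{(x_{n-1},a|n)}.
\end{equation}
Take $X=Y=K$, with Haar measure, and the closed set
$\kappa=\{(x,xe(a)):x\in K,\ a\in A\}$.

\smallskip
\emph{$\Mx(\kappa)$ is summable.} Let $W'\subseteq K\times K$ be
clopen. There are $n$ and $D\subseteq K_{n-1}\times A_n$ such that
$(x,xe(a))\in W'$ precisely when $(x_{n-1},a|n)\in D$. Put
$\ell(x)=\sum_{p\in D}\xi_n(x)(p)\in\bb F_2$ and
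$\tau=\{(x,y):\ell(x)\ne\ell(y)\}$. By (\ref{eq_xi}),
$\tau\cap\kappa=W'\cap\kappa$. Moreover, $\tau^c$ is blocky.

Now let $\lambda$ be $\omega$-closed, $h\in\Px(\kappa)\cap\Px(\lambda)$
and $\epsilon>0$. Choose $g\in J(\lambda)$ with
$\|h-g\|_\Gamma<\epsilon$, and put $W=\{g\ne0\}$. Approximating the
sides of the rectangles of $W$ in measure by clopen sets, we find a
clopen set $W'$ and a rectangle $R$ with $W\cap R=W'\cap R$ and
$\|h-\chi_Rh\|_\Gamma<\epsilon$. With $\tau$ as above,
$$\chi_Rh=\chi_{R\cap\tau\cap W}h+\chi_{(R\cap\tau)\setminus W}h
+\chi_{R\setminus\tau}g+\chi_{R\setminus\tau}(h-g).$$
The first three terms lie in $J(\lambda)\Px(\kappa)$,
$J(\kappa)\Px(\lambda)$ and $J(\kappa\cup\lambda)$ respectively, and
the last has norm less than $\epsilon$. So $h$ is within $2\epsilon$ of
$\Px(\kappa\cup\lambda)$, which proves (\ref{eq_sum}).

\smallskip
\emph{The approximation property fails.} Summing $\xi_n(z)$ over
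$K_{n-1}$ gives a homomorphism $K\to\bb F_2^{A_n}$ which sends $e(a)$
to $\delta_{a|n}$. Let $|z|_n$ be the number of non-zero coordinates of
the image of $z$, and put
$$\varphi_n(z)=2^{-|z|_n}-\tfrac12,\qquad g_n(x,y)=\varphi_n(x^{-1}y).$$
Then $g_n\in J(\kappa)$. Also $\|g_n\|_{\rm m}\le\frac32$, since
$2^{-|\cdot|_n}$ is a convex combination of characters. Let $\cl Y$ be
the Banach space of operators $\sum_nS_{g_n}(T_n)$ with
$\sum_n\|T_n\|<\infty$, normed by the infimum of these sums. It embeds
continuously in $\cl B$.

For a complex measure $\rho$ on $K$, let $T_\rho\xi=\xi*\rho$. Then
$\|T_\rho\|\le\|\rho\|$ and $S_{g_n}(T_\rho)=T_{\varphi_n\rho}$. The
non-zero values of $\varphi_n$ have modulus at least $\frac14$. If
$\rho$ is carried by $\Omega=\cup_n\{\varphi_n\ne0\}$, we split it
according to the first $n$ with $\varphi_n\ne0$ and obtain
\begin{equation}\label{eq_tv}
\|T_\rho\|_{\cl Y}\le4\|\rho\|.
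\end{equation}
Let $\mu_j$ be the distribution of
$e(a_0)e(a_1)^{-1}\cdots e(a_{2j-1})^{-1}e(a_{2j})$ for independent
uniform $a_i\in A$, and put $M=T_{\mu_0}$. Then
$T_{\mu_j}=M(M^*M)^j$. The $a_i$ are almost surely distinct, so for
$\mu_j$-almost every $z$ we have $|z|_n=2j+1$ for all large $n$. Hence,
for $j\ge1$, the measure $\mu_j$ is carried by $\Omega$, and
$\varphi_n\mu_j\to(2^{-2j-1}-\frac12)\mu_j$ in total variation.

For an odd polynomial $q(s)=\sum_jc_js^{2j+1}$, put
$$q[M]=\sum_jc_jM(M^*M)^j,\qquad\tilde q(s)=q(s/2)-q(s)/2.$$
By polar decomposition, $\|q[M]\|\le\|q\|_{C[0,1]}$. If $c_0=0$, then
(\ref{eq_tv}) shows that $S_{g_n}(q[M])\to\tilde q[M]$ in $\cl Y$, and
so
$$\|\tilde q[M]\|_{\cl Y}\le\|q\|_{C[0,1]}.$$
Choose odd polynomials $q_k$ without linear term which converge
uniformly on $[0,1]$ to $s\log s$. Then $(\tilde q_k[M])$ is Cauchy in
$\cl Y$. Since $\tilde q_k(s)\to-\frac{\log2}2s$ uniformly, its limit
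is $-\frac{\log2}2M$. We conclude that $M=\sum_nS_{g_n}(T_n)$ with
$\sum_n\|T_n\|<\infty$.

On the other hand, $M\in\Mx(\kappa)$ and $\langle M,1\rangle=1$. Let
$(\eta_n)$ be orthonormal in $L^2(\bb T)$, and put
$F=\sum_n\|T_n\|\,g_n\otimes\eta_n\otimes\eta_n\in\Px(\kappa^{\bb T})$.
For every $w\in J(\kappa)$,
$$1=\langle M,1-w\rangle\le\sum_n\|T_n\|\,\|g_n-wg_n\|_\Gamma
=\|F-(w\otimes1)F\|_\Gamma.$$
Thus $\Mx(\kappa)$ fails the Ditkin approximation property, and by
Theorem \ref{th_main} its ampliation is not summable.
\end{proof}

\end{document}
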